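\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption*}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LK}{L_{2,K}}
\newcommand{\LR}{L_{2,R}}

\numberwithin{equation}{section}

\title{$L_{2,R}\otimes L_{2,R}$ does not embed in $L_{2,R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be any nonzero commutative ring with unit. We show that $\LR\otimes\LR$ does not embed in the Leavitt algebra $\LR$, even as a ring, and more generally that $\LR^{\otimes n}$ embeds in $\LR^{\otimes m}$ exactly when $n\le m$. For a field $K$ and a unital $K$-algebra $D$, we show that $D\otimes\LK^{\otimes m}$ embeds in $\LK^{\otimes m}$ exactly when $D$ is finite-dimensional. We also determine which finitely generated commutative algebras, and which tensor products of Leavitt path algebras of countable graphs, embed in $\LK^{\otimes m}$. The proofs rest on a finiteness theorem for centralisers in algebras of finite Hochschild dimension.
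\end{abstract}

\maketitle

\section{Introduction}

Leavitt path algebras have the same generators and relations as graph $C^*$-algebras, and much work has gone into deciding which theorems pass from one class to the other. Kirchberg's theorem that every separable exact $C^*$-algebra embeds in the Cuntz algebra $\OO_2$ is a natural test. Brownlowe and S{\o}rensen \cite{BS1} proved that the Leavitt algebra $\LR$ over a commutative ring $R$ contains the Leavitt path algebra of every countable graph. The next algebra to consider is $\LR\otimes\LR$. For a field $K$, Ara and Corti\~nas showed that $\LK\otimes\LK$ is not Morita equivalent to $\LK$, and they asked whether there is a unital homomorphism from the first algebra to the second \cite[Question~5.7]{AC}. See also the survey \cite{Abrams}.

The closest earlier result is due to Brownlowe and S{\o}rensen \cite{BS2}, who proved that there is no $*$-algebra embedding of $L_{2,\Z}\otimes L_{2,\Z}$ in $L_{2,\Z}$. They showed that commuting unitaries in $L_{2,\Z}$ are algebraically dependent, using the fact that these unitaries are elements of Thompson's group $V$ up to signs. That argument needs both the involution and the integer coefficients. More recently, Bilich, Hazrat and Nam \cite{BHN} proved that the Weyl algebra does not embed in $\LK$ in characteristic $0$, and they record the tensor product question as still open. Gardella and Gundelach \cite{GG} ruled out unital contractive homomorphisms $\OO_2^p\otimes_p\OO_2^p\to\OO_2^p$ between $L^p$-operator algebras for $p\ne2$. Khanh has written on group algebras that do not embed in $\LK$ \cite{Khanh}; we have not been able to consult that paper.

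We answer the question for all coefficient rings and all tensor powers. If $R$ is a nonzero commutative ring and $n>m\ge1$, then
\[
\text{every ring homomorphism }\LR^{\otimes n}\to\LR^{\otimes m}\text{ is zero}
\]
(Theorem~\ref{thm:rings}). The homomorphism need not be unital, $R$-linear or $*$-preserving. We also show that any $m+1$ commuting elements of $\LR^{\otimes m}$ satisfy a nonzero polynomial over $R$ (Theorem~\ref{thm:ringpoly}). For $m=1$ this removes all the hypotheses on the embedding from the result on Laurent polynomials in \cite[Theorem~3.3]{BS2}.

Over a field $K$ our main result, Theorem~\ref{thm:main}, says considerably more. Suppose that $A_1,\dots,A_m$ are finitely generated, infinite-dimensional unital algebras, and that $D\otimes A_1\otimes\dots\otimes A_m$ embeds in $\LK^{\otimes m}$ for a unital algebra $D$. Then $D$ is finite-dimensional. Thus $D\otimes\LK$ embeds in $\LK$ if and only if $\dim_KD<\infty$, and $\LK$ contains no tensor product of two finitely generated, infinite-dimensional unital algebras. We obtain two classifications as well. A finitely generated commutative algebra embeds in $\LK^{\otimes m}$ if and only if its Krull dimension is at most $m$ (Corollary~\ref{cor:krull}), and Theorem~\ref{thm:graphs} lists the tensor products of Leavitt path algebras of countable graphs that embed in $\LK^{\otimes m}$.

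The only property of $\LK^{\otimes m}$ used in the main result is that its Hochschild dimension is at most $m$. Homological dimension was used by Bell and Bergman to distinguish $\LK\otimes\LK$ from $\LK$ (see \cite[Example~5.2]{AC}), but it can increase on passing to a subalgebra, so by itself it does not obstruct embeddings. The idea of extending scalars to a rational function field in order to detect commuting elements is due to Resco \cite{Resco}, who used it to bound the transcendence degree of subfields of division rings; see also \cite{YZ}. We combine this idea with a finite-support argument, modelled on the classical proof that a separable algebra over a field is finite-dimensional (cf.\ \cite{RZ}). The outcome is that the centraliser of $m$ commuting elements has finite rank over the polynomial ring in those elements (Theorem~\ref{thm:centraliser}), in the spirit of the centraliser theorems of Amitsur \cite{Amitsur} and Bergman \cite{BergmanCent}. Allowing scalars from a division ring then lets us replace each of the commuting elements by a finitely generated algebra.

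\section{Preliminaries on $\LR$ and Hochschild dimension}\label{sec:prelim}

This section collects the facts about $\LR$ that we use, together with two kinds of projective resolution.

\begin{assumption*}
The letter $K$ denotes a field, $R$ a nonzero commutative ring with unit, and $m$ a positive integer. Algebras are nonzero and, except in Section~\ref{sec:graphs}, unital. Homomorphisms are \emph{not} assumed to be unital, and an embedding is an injective algebra homomorphism. Tensor products of algebras are taken over the ring of coefficients.
\end{assumption*}

\subsection{The algebra $\LR$ and its tensor powers}

The $R$-algebra $\LR$ has generators $a,b,a^*,b^*$ and relations
\[
a^*a=b^*b=1,\qquad a^*b=b^*a=0,\qquad aa^*+bb^*=1.
\]
For a word $\mu$ in $a,b$ we write $\mu^*$ for the reversed word in $a^*,b^*$. The Diamond Lemma \cite{BergmanDiamond}, with the last relation read as $bb^*\mapsto1-aa^*$, shows that $\LR$ is a free $R$-module. A basis consists of the $\mu\nu^*$ in which $\mu$ and $\nu$ do not both end in $b$. Hence $\LR^{\otimes m}=R\otimes_\Z L_{2,\Z}^{\otimes m}$ has a basis that contains $1$ and does not depend on $R$. Note also that the powers of $a$ are linearly independent.

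The algebra $\LK$ is simple \cite{Leavitt} and has centre $K$ \cite{APC}, so each $\LK^{\otimes m}$ is simple with centre $K$.

Given $n\ge2$, let $\mu_1,\dots,\mu_n$ be the words $b,ab,\dots,a^{n-2}b,a^{n-1}$. Then $\mu_i^*\mu_j=\delta_{ij}$ and $\sum_i\mu_i\mu_i^*=1$, so $(y_{ij})\mapsto\sum_{i,j}\mu_iy_{ij}\mu_j^*$ is an isomorphism $M_n(\LK)\to\LK$. It follows that
\begin{equation}\label{eq:matrices}
M_n(K)\otimes\LK^{\otimes m}\cong\LK^{\otimes m}\qquad\text{for all }n\ge1.
\end{equation}

\subsection{Hochschild dimension and Koszul complexes}

A $K$-algebra $B$ has \emph{Hochschild dimension at most $m$} if there is an exact sequence
\begin{equation}\label{eq:bimodule}
0\to E_m\to\dots\to E_0\to B\to0
\end{equation}
in which each $E_p$ is a projective $B$-bimodule, that is, a direct summand of $B\otimes V\otimes B$ for some vector space $V$. The next lemma is known (see \cite{CLW}), and we include its short proof.

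\begin{lemma}\label{lem:dimension}
The algebra $\LK^{\otimes m}$ has Hochschild dimension at most $m$.
\end{lemma}

\begin{proof}
Put $L=\LK$. Let $x$ be the row $(a,b)$ and $y$ the column with entries $a^*,b^*$. The defining relations are $xy=1$ and $yx=I_2$. A $K$-linear derivation $\partial$ from $L$ to a bimodule $M$ is therefore the same as a row $\partial x$ and a column $\partial y$ over $M$ satisfying
\[
(\partial x)y+x(\partial y)=0,\qquad(\partial y)x+y(\partial x)=0.
\]
These equations hold if and only if $\partial y=-y(\partial x)y$. So $\partial\mapsto(\partial a,\partial b)$ is a bijection from the derivations onto $M^2$, natural in $M$. The functor of derivations is represented by the kernel of the multiplication map $L\otimes L\to L$, so this kernel is a free bimodule of rank two. We get an exact sequence of bimodules
\[
0\to(L\otimes L)^2\to L\otimes L\to L\to0.
\]
By the K\"unneth formula, the $m$-fold tensor power over $K$ of this resolution is a resolution of $L^{\otimes m}$ of length $m$ by free bimodules.
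\end{proof}

Let $u_1,\dots,u_m$ be commuting elements of a ring $\Lambda$. Their \emph{Koszul complex} $\cK(\Lambda;u)$ has in degree $p$ the free left $\Lambda$-module on symbols $e_I$, where $I=\{i_1<\dots<i_p\}\subseteq\{1,\dots,m\}$, and its differential is
\[
\lambda e_I\mapsto\sum_{s=1}^p(-1)^{s-1}\lambda u_{i_s}e_{I\setminus\{i_s\}}.
\]
Its homology in degree $0$ is $P=\Lambda/\sum_i\Lambda u_i$. We call it \emph{acyclic} if it has no other homology. In that case it is a free resolution of $P$, and for every right $\Lambda$-module $N$ it gives an identification
\begin{equation}\label{eq:koszul}
\Tor_m^\Lambda(N,P)=\{\xi\in N:\xi u_1=\dots=\xi u_m=0\},
\end{equation}
natural in $N$. If $c\in\Lambda$ commutes with every $u_i$, then right multiplication by $c$ defines an endomorphism $\rho_c$ of $P$, which lifts to the chain map $\lambda e_I\mapsto\lambda ce_I$. So under \eqref{eq:koszul} the map induced by $\rho_c$ is $\xi\mapsto\xi c$.

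\section{Embedding commutative algebras}\label{sec:commutative}

Here we decide which finitely generated commutative algebras embed in $\LK^{\otimes m}$. We construct the embeddings first. The obstruction will come from a theorem on centralisers, which is also the basis of Section~\ref{sec:main}.

\begin{proposition}\label{prop:positive}
A finitely generated commutative $K$-algebra $A$ of Krull dimension at most $m$ embeds unitally in $\LK^{\otimes m}$.
\end{proposition}

\begin{proof}
Since $a$ generates a polynomial ring, $K[t_1,\dots,t_m]$ embeds unitally in $\LK^{\otimes m}$. By \eqref{eq:matrices} it is enough to embed $A$ unitally in a matrix algebra over $K[t_1,\dots,t_m]$. A primary decomposition of the zero ideal embeds $A$ in a finite product of algebras $A/\mathfrak q$ with $\mathfrak q$ primary. Using block diagonal matrices, we may thus assume that every zero divisor in $A$ is nilpotent.

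By Noether normalisation, $A$ is a finite module over a polynomial subalgebra $T=K[y_1,\dots,y_d]$ with $d\le m$, and by our assumption this module is torsion-free. Choose a nonzero $f\in T$ such that $A[f^{-1}]$ is free over $T[f^{-1}]$. The regular representation embeds $A$ unitally in a matrix algebra over
\[
T[f^{-1}]=K[y_1,\dots,y_d,v]/(vf-1).
\]
Put $y_i'=y_i-v^{N^i}$. For large $N$, the polynomial $vf-1$ is a nonzero scalar multiple of a monic polynomial in $v$, of positive degree, with coefficients in $K[y_1',\dots,y_d']$. Hence $T[f^{-1}]$ is free of finite rank over that polynomial ring, and so it embeds unitally in a matrix algebra over it.
\end{proof}

We turn to the theorem on centralisers. By a \emph{division $K$-algebra} we mean a division ring containing $K$ in its centre; it may be infinite-dimensional. For $\alpha\in\N^m$, where $0\in\N$, we write $x^\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$ and $|\alpha|=\sum_i\alpha_i$.

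\begin{theorem}\label{thm:centraliser}
Let $B$ be a $K$-algebra of Hochschild dimension at most $m$, let $\Gamma$ be a division $K$-algebra, and let $x_1,\dots,x_m\in B\otimes\Gamma$ commute. Then there is $r\in\N$ with the following property. If $c_1,\dots,c_n\in B\otimes\Gamma$ commute with every $x_i$, and the family
\[
(x^\alpha c_j)_{\alpha\in\N^m,\ 1\le j\le n}
\]
is right linearly independent over $\Gamma$, then $n\le r$.
\end{theorem}

For $\Gamma=K$ the theorem says that the centraliser of $x_1,\dots,x_m$ has finite rank as a module over $K[t_1,\dots,t_m]$, with $t_i$ acting as $x_i$. We deduce it from the following proposition, which compares the two resolutions from Section~\ref{sec:prelim}.

\begin{proposition}\label{prop:finite}
Let $B$ be a $K$-algebra of Hochschild dimension at most $m$, let $\Delta$ be a division $K$-algebra, and put $\Lambda=B\otimes\Delta$. Suppose that $u_1,\dots,u_m\in\Lambda$ commute and that $\cK(\Lambda;u)$ is acyclic. Let $C$ be the centraliser of $u_1,\dots,u_m$ in $\Lambda$. Then the image of $C$ in $Q=\Lambda/\sum_iu_i\Lambda$ lies in a finite-dimensional right $\Delta$-subspace of $Q$.
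\end{proposition}

\begin{proof}
Let $P=\Lambda/\sum_i\Lambda u_i$, and let $q\in Q$ be the class of $1$. For $c\in C$, left multiplication by $c$ defines an endomorphism $\ell_c$ of the right $\Lambda$-module $Q$, and $\ell_c(q)=qc$ is the class of $c$. Since $qu_i=0$ for all $i$, the element $q$ corresponds under \eqref{eq:koszul} to a class $z\in\Tor_m^\Lambda(Q,P)$. The equation $\ell_c(q)=qc$ becomes
\begin{equation}\label{eq:balanced}
\Tor_m^\Lambda(\ell_c,\id)(z)=\Tor_m^\Lambda(\id,\rho_c)(z)\qquad\text{for all }c\in C.
\end{equation}

We now compute the same Tor groups from a resolution \eqref{eq:bimodule}. All of its terms are projective right $B$-modules, so it splits as a complex of right $B$-modules. Hence $E_\bullet\otimes_BP$ is a resolution of $P$. It is a complex of left $\Lambda$-modules, where $B$ acts on $E_\bullet$ and $\Delta$ acts on $P$. For any $K$-vector space $V$ we have
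\[
(B\otimes V\otimes B)\otimes_BP\cong B\otimes V\otimes P\cong\Lambda\otimes_\Delta(V\otimes P),
\]
and this $\Lambda$-module is free because $\Delta$ is a division ring. So $E_\bullet\otimes_BP$ is a projective resolution of $P$ of length $m$, and $\id\otimes\rho_c$ is a chain map lifting $\rho_c$.

Choose $V$ so that $E_m$ is a direct summand of $B\otimes V\otimes B$, and let $W$ be the left $\Delta$-vector space $V\otimes P$. Since the resolution stops in degree $m$, for every right $\Lambda$-module $N$ we obtain an injection
\[
\iota_N\colon\Tor_m^\Lambda(N,P)\hookrightarrow N\otimes_\Lambda(E_m\otimes_BP)\hookrightarrow N\otimes_\Delta W.
\]
It is natural in $N$, and it intertwines $\Tor_m^\Lambda(\id,\rho_c)$ with $\id_N\otimes\tilde\rho_c$, where $\tilde\rho_c=\id_V\otimes\rho_c$. Write
\[
\iota_Q(z)=\sum_{j=1}^sq_j\otimes w_j
\]
with $w_1,\dots,w_s$ left linearly independent over $\Delta$, and put $Q_0=\sum_jq_j\Delta$.

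We claim that $\ell_c(Q_0)\subseteq Q_0$ for all $c\in C$. Applying $\iota_Q$ to \eqref{eq:balanced} gives
\[
\sum_j\ell_c(q_j)\otimes w_j=\sum_jq_j\otimes\tilde\rho_c(w_j).
\]
The right-hand side vanishes in $(Q/Q_0)\otimes_\Delta W$. As the $w_j$ are independent, each $\ell_c(q_j)$ lies in $Q_0$, and the claim follows.

Next we show that $q\in Q_0\Lambda$. Let $\pi$ be the quotient map from $Q$ to $N=Q/Q_0\Lambda$. By naturality,
\[
\iota_N\bigl(\Tor_m^\Lambda(\pi,\id)(z)\bigr)=\sum_j\pi(q_j)\otimes w_j=0.
\]
Since $\iota_N$ is injective, $\Tor_m^\Lambda(\pi,\id)(z)=0$. Under \eqref{eq:koszul} this says that $\pi(q)=0$.

Now $Q_0\Lambda=Q_0B$, so $q$ is a finite sum $\sum_kp_kb_k$ with $p_k\in Q_0$ and $b_k\in B$. For every $c\in C$ we get
\[
\ell_c(q)=\sum_k\ell_c(p_k)b_k\in\sum_kQ_0b_k.
\]
Each $b_k$ commutes with $\Delta$, so $\sum_kQ_0b_k$ is a finite-dimensional right $\Delta$-subspace of $Q$. It does not depend on $c$.
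\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centraliser}]
Let $\Gamma[t]=\Gamma[t_1,\dots,t_m]$ be the polynomial ring in central indeterminates. It is a left and right Noetherian domain. So it has a two-sided Ore division ring of fractions $\Delta$, which is flat over $\Gamma[t]$ on both sides. Put $S=B\otimes\Gamma$ and $\Lambda=B\otimes\Delta$, so that $S[t]=B\otimes\Gamma[t]\subseteq\Lambda$. The elements $u_i=t_i-x_i$ of $S[t]$ commute.

We check that $\cK(\Lambda;u)$ is acyclic. The monomial $u^\alpha$ equals $t^\alpha$ plus terms of lower total degree in $t$. Hence the $u^\alpha$ form a basis of $S[t]$ as a left $S$-module. It follows that $\cK(S[t];u)$ is obtained by applying $S\otimes_K-$ to the Koszul complex of the variables in a commutative polynomial ring over $K$, and so it is acyclic. It is a complex of left $\Gamma[t]$-modules, and
\[
\cK(\Lambda;u)\cong\Delta\otimes_{\Gamma[t]}\cK(S[t];u).
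\]
By flatness this complex is acyclic too. Let $r$ be the dimension of the subspace of $Q=\Lambda/\sum_iu_i\Lambda$ provided by Proposition~\ref{prop:finite}.

Let $c_1,\dots,c_n$ be as in the statement. They commute with the $u_i$, so it suffices to show that their classes in $Q$ are right linearly independent over $\Delta$. Suppose that $\sum_jc_j\delta_j=\sum_iu_i\lambda_i$ with $\delta_j\in\Delta$ and $\lambda_i\in\Lambda$. After multiplying on the right by a common denominator in $\Gamma[t]\setminus\{0\}$, we may assume that $\lambda_i\in S[t]$ and $\delta_j=\sum_\alpha t^\alpha\gamma_{\alpha,j}\in\Gamma[t]$. Define an additive map
\[
\varepsilon\colon S[t]\to S,\qquad\sum_\alpha t^\alpha s_\alpha\mapsto\sum_\alpha x^\alpha s_\alpha.
\]
Since the $x_i$ commute, $\varepsilon(u_it^\alpha s)=x_ix^\alpha s-x^\alpha x_is=0$ for all $s\in S$. Applying $\varepsilon$ to our relation therefore gives $\sum_{\alpha,j}x^\alpha c_j\gamma_{\alpha,j}=0$. By hypothesis every $\gamma_{\alpha,j}$ is zero, and so every $\delta_j$ is zero.
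\end{proof}

\begin{corollary}\label{cor:dependent}
Any $m+1$ commuting elements $x_0,\dots,x_m$ of a $K$-algebra of Hochschild dimension at most $m$ satisfy a nonzero polynomial over $K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:centraliser} with $\Gamma=K$, $n=r+1$ and $c_j=x_0^{j}$.
\end{proof}

\begin{corollary}\label{cor:krull}
A finitely generated commutative $K$-algebra embeds in $\LK^{\otimes m}$ if and only if its Krull dimension is at most $m$. In particular, $K[w,z]$ does not embed in $\LK$.
\end{corollary}

\begin{proof}
Sufficiency is Proposition~\ref{prop:positive}. An algebra of larger Krull dimension contains $K[t_0,\dots,t_m]$ by Noether normalisation. Let $\phi$ be a homomorphism from this polynomial ring to $\LK^{\otimes m}$. By Lemma~\ref{lem:dimension} and Corollary~\ref{cor:dependent}, the elements $\phi(t_i)$ satisfy a nonzero polynomial $f$. Then $t_0f$ has no constant term, so it lies in the kernel of $\phi$, whether or not $\phi$ is unital.
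\end{proof}

\section{$\LK\otimes\LK$ does not embed in $\LK$}\label{sec:main}

Recall that a $K$-algebra is \emph{locally finite} if all of its finitely generated subalgebras are finite-dimensional. The following is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $B$ be a $K$-algebra of Hochschild dimension at most $m$, for instance $B=\LK^{\otimes m}$. Let $A_1,\dots,A_m$ be $K$-algebras, none of which is locally finite, and let $D$ be a $K$-algebra. If $D\otimes A_1\otimes\dots\otimes A_m$ embeds in $B$, then $D$ is finite-dimensional.
\end{theorem}

An algebra that is not locally finite may still be algebraic over $K$. So we need a substitute for a transcendental element of $A_i$, and we use a linear combination of generators with noncommuting coefficients.

\begin{lemma}\label{lem:generic}
Let $A_1,\dots,A_m$ be finitely generated, infinite-dimensional $K$-algebras, let $D$ be a $K$-algebra, and put $\cA=D\otimes A_1\otimes\dots\otimes A_m$. There are a division $K$-algebra $\Gamma$ and commuting elements $y_1,\dots,y_m\in\cA\otimes\Gamma$, which commute with $D$, such that for all linearly independent $d_1,\dots,d_n\in D$ the family $(y^\alpha d_j)_{\alpha,j}$ is right linearly independent over $\Gamma$.
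\end{lemma}

\begin{proof}
Choose $k$ so that each $A_i$ has generators $a_{i1},\dots,a_{ik}$. Let $G$ be the direct product of $m$ free groups of rank $k$, and let $z_{i1},\dots,z_{ik}$ be free generators of the $i$th factor. Free groups admit total orders invariant under left and right multiplication, and hence so does $G$. By the Mal'cev--Neumann theorem, the group algebra of such an ordered group embeds in a division $K$-algebra (see \cite[Sections~6 and~14]{Lam}). Fix a division $K$-algebra $\Gamma\supseteq K[G]$. We regard $D$ and the $A_i$ as subalgebras of $\cA$, and define
\[
y_i=\sum_{l=1}^ka_{il}\otimes z_{il}.
\]
These elements commute with one another and with $D$. For a word $w$ in $k$ letters, let $w(a_i)$ and $w(z_i)$ be its values at $(a_{i1},\dots,a_{ik})$ and $(z_{i1},\dots,z_{ik})$. Then $y_i^p=\sum_{|w|=p}w(a_i)\otimes w(z_i)$ for $p\ge0$.

Let $A_i^{(p)}$ be the span of the $w(a_i)$ with $|w|\le p$, and put $A_i^{(-1)}=0$. Since $A_i$ is infinite-dimensional, $A_i^{(p-1)}\ne A_i^{(p)}$ for every $p\ge0$. So there is a linear functional $f_{i,p}$ on $A_i$ that vanishes on $A_i^{(p-1)}$ but not on every $w(a_i)$ with $|w|=p$.

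Suppose that $\sum_{\alpha,j}y^\alpha d_j\gamma_{\alpha,j}=0$ is a nontrivial relation over $\Gamma$. Choose $\beta$ and $h$ with $\gamma_{\beta,h}\ne0$ and $|\beta|$ as large as possible. Let $g$ be a linear functional on $D$ with $g(d_j)=\delta_{jh}$. The map
\[
F=g\otimes f_{1,\beta_1}\otimes\dots\otimes f_{m,\beta_m}\otimes\id_\Gamma\colon\cA\otimes\Gamma\to\Gamma
\]
is right $\Gamma$-linear, and
\[
F(y^\alpha d_j)=\delta_{jh}\prod_{i=1}^m\Bigl(\sum_{|w|=\alpha_i}f_{i,\beta_i}\bigl(w(a_i)\bigr)\,w(z_i)\Bigr).
\]
If $\alpha\ne\beta$ and $|\alpha|\le|\beta|$, then $\alpha_i<\beta_i$ for some $i$, and the $i$th factor is zero. If $\alpha=\beta$, then every factor is nonzero, because distinct words $w$ give distinct elements $w(z_i)$ of $G$. Applying $F$ to the relation thus gives $F(y^\beta d_h)\gamma_{\beta,h}=0$ with both factors nonzero. This is impossible in a division ring.
\end{proof}

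\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to unital subalgebras, we may assume that each $A_i$ is finitely generated and infinite-dimensional. Take $\cA$, $\Gamma$ and $y_1,\dots,y_m$ from Lemma~\ref{lem:generic}, and let $\phi\colon\cA\to B$ be an embedding. Then $\Phi=\phi\otimes\id_\Gamma$ is injective, multiplicative and right $\Gamma$-linear. Let $r$ be the number that Theorem~\ref{thm:centraliser} associates to the commuting elements $x_i=\Phi(y_i)$.

Suppose that $d_1,\dots,d_n\in D$ are linearly independent, and put $c_j=\Phi(d_j)$. These elements commute with the $x_i$, and $x^\alpha c_j=\Phi(y^\alpha d_j)$ for all $\alpha$, including $\alpha=0$. By Lemma~\ref{lem:generic} the family $(x^\alpha c_j)$ is right linearly independent over $\Gamma$, so $n\le r$. Hence $\dim_KD\le r$.
\end{proof}

\begin{corollary}\label{cor:tensor}
The tensor powers of $\LK$ have the following properties.
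\begin{enumerate}
\item For a $K$-algebra $D$, the algebra $D\otimes\LK^{\otimes m}$ embeds in $\LK^{\otimes m}$ if and only if $D$ is finite-dimensional.
\item Let $A_1,\dots,A_n$ be finitely generated $K$-algebras that embed in $\LK$. Then $A_1\otimes\dots\otimes A_n$ embeds in $\LK^{\otimes m}$ if and only if at most $m$ of the $A_i$ are infinite-dimensional. In particular, $\LK^{\otimes n}$ embeds in $\LK^{\otimes m}$ if and only if $n\le m$.
\item The image of any unital $K$-algebra endomorphism of $\LK^{\otimes m}$ has a finite-dimensional centraliser.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) and (2), necessity follows from Theorem~\ref{thm:main}. For sufficiency in (1), embed $D$ in a matrix algebra over $K$ and use \eqref{eq:matrices}. For sufficiency in (2), embed the tensor product of the infinite-dimensional factors in $\LK^{\otimes m}$, and apply (1) with $D$ the tensor product of the other factors.

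For (3), let $\phi$ be the endomorphism and $D$ the centraliser of its image. The formula $d\otimes x\mapsto d\phi(x)$ defines a homomorphism $D\otimes\LK^{\otimes m}\to\LK^{\otimes m}$. Since $\LK^{\otimes m}$ is central simple, the kernel has the form $I\otimes\LK^{\otimes m}$ for an ideal $I$ of $D$. As $d\otimes1$ is sent to $d$, we have $I=0$. Now (1) applies.
\end{proof}

\begin{remark}
The hypothesis on the $A_i$ in Theorem~\ref{thm:main} cannot be weakened to infinite-dimensionality. The span of the $\mu\nu^*$ with $|\mu|=|\nu|$ is the subalgebra $\varinjlim M_{2^n}(K)$ of $\LK$, which is infinite-dimensional and isomorphic to each of its tensor powers.

The theorem also shows that no algebra of finite Hochschild dimension contains all the tensor powers of $\LK$. So an algebraic form of Kirchberg's theorem cannot be rescued by replacing $\LK$ with another such algebra.
\end{remark}

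\section{The case $\LR\otimes\LR$}\label{sec:rings}

We now pass from fields to arbitrary commutative rings. In the next theorem a ring homomorphism is any map that preserves sums and products.

\begin{theorem}\label{thm:rings}
Let $R$ and $S$ be nonzero commutative rings with unit, and let $n>m\ge1$. Then every ring homomorphism $\LR^{\otimes n}\to L_{2,S}^{\otimes m}$ is zero. In particular, $\LR\otimes\LR$ does not embed in $\LR$.
\end{theorem}

\begin{proof}
Suppose that $\phi$ is a nonzero homomorphism. Then $e=\phi(1)$ is a nonzero idempotent. Let $I\subseteq S$ be the ideal generated by the finitely many coefficients of $e$ in the basis from Section~\ref{sec:prelim}. If these coefficients were all nilpotent, then $I$ would be nilpotent, and hence so would $e$. So some coefficient lies outside some prime ideal $\mathfrak p$ of $S$. Let $K$ be the field of fractions of $S/\mathfrak p$. The composite
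\[
L_{2,\Z}^{\otimes n}\longrightarrow\LR^{\otimes n}\stackrel{\phi}{\longrightarrow}L_{2,S}^{\otimes m}\longrightarrow\LK^{\otimes m}
\]
does not vanish at $1$. It extends $K$-linearly to a nonzero homomorphism from $K\otimes_\Z L_{2,\Z}^{\otimes n}=\LK^{\otimes n}$ to $\LK^{\otimes m}$. This extension is injective because its domain is simple, which contradicts Corollary~\ref{cor:tensor}(2).
\end{proof}

For $n\le m$ the map $x\mapsto x\otimes1$ is a unital $*$-algebra embedding of $\LR^{\otimes n}$ in $\LR^{\otimes m}$. So the range $n>m$ is optimal. The result on commuting elements also holds over every $R$.

\begin{theorem}\label{thm:ringpoly}
Any $m+1$ commuting elements of $\LR^{\otimes m}$ satisfy a nonzero polynomial over $R$. The Laurent polynomial ring $R[t_1^{\pm1},\dots,t_n^{\pm1}]$ embeds in $\LR^{\otimes m}$ as an $R$-algebra if and only if $n\le m$.
\end{theorem}

\begin{proof}
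Let $x=(x_0,\dots,x_m)$ be a commuting tuple. Replacing $R$ with the unital subring generated by the coefficients of the $x_i$, we may assume that $R$ is Noetherian. Then there is $s\in R$ whose annihilator is a prime ideal $\mathfrak p$. Let $K$ be the field of fractions of $R/\mathfrak p$. By Corollary~\ref{cor:dependent}, the image of $x$ in $\LK^{\otimes m}$ satisfies a nonzero polynomial over $K$. Clearing denominators and lifting, we find a polynomial $f$ over $R$ that is nonzero modulo $\mathfrak p$ and for which $f(x)$ maps to zero in $\LK^{\otimes m}$. All coefficients of $f(x)$ in our basis then lie in $\mathfrak p$. So $sf$ is a nonzero polynomial with $(sf)(x)=0$.

Multiplying this polynomial by a variable, as in Corollary~\ref{cor:krull}, we see that there is no embedding of the Laurent polynomial ring when $n>m$. For the converse, $R[t,t^{-1}]$ embeds in $\LR$ by \cite[Theorem~4.1]{BS1}. Both are free $R$-modules, so the tensor powers of this embedding are injective.
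\end{proof}

\section{Tensor products of Leavitt path algebras}\label{sec:graphs}

We finish by extending the embedding theorem of \cite{BS1} to tensor products, for coefficients in a field. In this section algebras need not have a unit, and graphs are nonempty and countable. For the definition and basic properties of the Leavitt path algebra $L_K(E)$ we refer to \cite{AAS}.

\begin{theorem}\label{thm:graphs}
Let $E_1,\dots,E_n$ be countable graphs, exactly $c$ of which contain a cycle. Then $L_K(E_1)\otimes\dots\otimes L_K(E_n)$ embeds in $\LK^{\otimes m}$ if and only if either
\begin{enumerate}
\item $c<m$; or
\item $c=m$, and $vL_K(E_i)v$ is finite-dimensional for every acyclic $E_i$ and every vertex $v$ of $E_i$.
\end{enumerate}
For finite graphs the condition is just $c\le m$.
\end{theorem}

We need a lemma to handle the acyclic factors. An algebra is \emph{matricial} if it is a finite product of full matrix algebras over $K$, and \emph{ultramatricial} if it is the union of an increasing sequence of matricial subalgebras. We write $M_\infty(K)$ for the algebra of $\N\times\N$ matrices with finitely many nonzero entries.

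\begin{lemma}\label{lem:ultra}
Let $U$ be an ultramatricial $K$-algebra.
\begin{enumerate}
\item The algebra $U$ embeds in $\LK$.
\item Suppose that $U=\bigoplus_{k,l}v_kUv_l$ for orthogonal idempotents $v_k$ such that each $v_kUv_k$ is finite-dimensional. Then $U\otimes\LK$ embeds in $\LK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a standard intertwining argument. It uses the fact that any two nonzero idempotents in $\LK$ are equivalent \cite[Theorem~3.5]{AMP}. Call an embedding $\phi$ of a matricial algebra in $\LK$ \emph{proper} if $\phi(1)\ne1$. Proper embeddings exist, by \eqref{eq:matrices} and the embedding $x\mapsto axa^*$.

Let $\phi$ and $\psi$ be proper embeddings of a matricial algebra with matrix units $e^s_{kl}$. Choose $g_s\in\phi(e^s_{11})\LK\psi(e^s_{11})$ implementing the equivalence of these two idempotents, and choose $g_0$ in the same way for $1-\phi(1)$ and $1-\psi(1)$. Then
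\[
g=g_0+\sum_{s,k}\phi(e^s_{k1})g_s\psi(e^s_{1k})
\]
is invertible, and $\phi=g\psi(\cdot)g^{-1}$. Now write $U=\bigcup_jU_j$ with $U_j\subseteq U_{j+1}$ matricial. A proper embedding of $U_{j+1}$ restricts to a proper embedding of $U_j$, so after conjugation it extends any given proper embedding of $U_j$. Induction gives an embedding of $U$.

For (2), note that $U$ is von Neumann regular, so each $v_kUv_k$ is semisimple. Write $v_k$ as a finite sum of orthogonal idempotents $p$ for which $pUp$ is a division algebra. Since $U$ is semiprime, each $Up$ is a simple module, and $U$ is the direct sum of these countably many modules. Let $M$ be the direct sum of one module from each isomorphism class that occurs. Then $M$ is faithful and $M=\bigoplus_kv_kM$. Each $pM\cong\Hom_U(Up,M)\cong pUp$ is finite-dimensional, and hence so is each $v_kM$. In a basis of $M$ adapted to this decomposition, every element of $U$ acts by a matrix with finitely many nonzero entries. Thus $U$ embeds in $M_\infty(K)$. Finally, the elements $\sigma_i=a^ib$ satisfy $\sigma_i^*\sigma_j=\delta_{ij}$, so $e_{ij}\otimes x\mapsto\sigma_ix\sigma_j^*$ embeds $M_\infty(K)\otimes\LK$ in $\LK$.
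\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Suppose that there is an embedding. Choose a vertex $v_i$ in each $E_i$, lying on a cycle if $E_i$ has one, and put $A_i=v_iL_K(E_i)v_i$. These are nonzero unital algebras, and their tensor product embeds in $\LK^{\otimes m}$. The powers of a cycle are linearly independent, so $A_i$ is not locally finite when $E_i$ has a cycle. If $c\ge m$, apply Theorem~\ref{thm:main} to $m$ of these factors. It shows that all remaining factors are finite-dimensional. Hence $c=m$, and since the vertices in the acyclic graphs were arbitrary, (2) holds.

For the converse, let $U$ be the tensor product of the $L_K(E_i)$ with $E_i$ acyclic, where an empty product is $K$. The Leavitt path algebra of an acyclic graph is a directed union of matricial algebras \cite{AR}, and our graphs are countable, so $U$ is ultramatricial. Each of the other $c$ factors embeds in $\LK$ by \cite[Theorem~4.1]{BS1}. It therefore suffices to embed $U\otimes\LK^{\otimes c}$ in $\LK^{\otimes m}$. In case (1) this follows from Lemma~\ref{lem:ultra}(1). In case (2) it follows from Lemma~\ref{lem:ultra}(2), with the $v_k$ running over the tensor products of vertices.

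The last assertion holds because a finite acyclic graph has a finite-dimensional Leavitt path algebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrams}
G.~Abrams.
\newblock Leavitt path algebras: the first decade.
\newblock {\em Bull. Math. Sci.}, 5(1):59--120, 2015.

\bibitem{AAS}
G.~Abrams, P.~Ara, and M.~Siles~Molina.
\newblock {\em Leavitt path algebras}, volume 2191 of {\em Lecture Notes in Mathematics}.
\newblock Springer, London, 2017.

\bibitem{AR}
G.~Abrams and K.~M. Rangaswamy.
\newblock Regularity conditions for arbitrary Leavitt path algebras.
\newblock {\em Algebr. Represent. Theory}, 13:319--334, 2010.

\bibitem{Amitsur}
S.~A. Amitsur.
\newblock Commutative linear differential operators.
\newblock {\em Pacific J. Math.}, 8:1--10, 1958.

\bibitem{AC}
P.~Ara and G.~Corti\~nas.
\newblock Tensor products of Leavitt path algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 141(8):2629--2639, 2013.

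\bibitem{AMP}
P.~Ara, M.~A. Moreno, and E.~Pardo.
\newblock Nonstable $K$-theory for graph algebras.
\newblock {\em Algebr. Represent. Theory}, 10(2):157--178, 2007.

\bibitem{APC}
G.~Aranda~Pino and K.~Crow.
\newblock The center of a Leavitt path algebra.
\newblock {\em Rev. Mat. Iberoam.}, 27:621--644, 2011.

\bibitem{BergmanCent}
G.~M. Bergman.
\newblock Centralizers in free associative algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 137:327--344, 1969.

\bibitem{BergmanDiamond}
G.~M. Bergman.
\newblock The diamond lemma for ring theory.
\newblock {\em Adv. Math.}, 29:178--218, 1978.

\bibitem{BHN}
B.~Bilich, R.~Hazrat, and T.~G. Nam.
\newblock Embedding $K$-algebras into Leavitt algebra $L_K(1,2)$.
\newblock arXiv:2512.09241, 2025.

\bibitem{BS1}
N.~Brownlowe and A.~P.~W. S{\o}rensen.
\newblock Leavitt $R$-algebras over countable graphs embed into $L_{2,R}$.
\newblock {\em J. Algebra}, 454:334--356, 2016.

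\bibitem{BS2}
N.~Brownlowe and A.~P.~W. S{\o}rensen.
\newblock $L_{2,\Z}\otimes L_{2,\Z}$ does not embed in $L_{2,\Z}$.
\newblock arXiv:1603.03618, 2016.

\bibitem{CLW}
X.-W. Chen, H.~Li, and Z.~Wang.
\newblock An explicit projective bimodule resolution of a Leavitt path algebra.
\newblock arXiv:1711.01876, 2017.

\bibitem{GG}
E.~Gardella and J.~Gundelach.
\newblock Embeddings of $L^p$-operator algebras.
\newblock arXiv:2601.15204, 2026.

\bibitem{Khanh}
H.~V. Khanh.
\newblock Group algebras that do not embed into $L_K(1,2)$.
\newblock As cited in arXiv:2609.08428.

\bibitem{Lam}
T.~Y. Lam.
\newblock {\em A first course in noncommutative rings}.
\newblock Springer, New York, second edition, 2001.

\bibitem{Leavitt}
W.~G. Leavitt.
\newblock The module type of homomorphic images.
\newblock {\em Duke Math. J.}, 32:305--311, 1965.

\bibitem{Resco}
R.~Resco.
\newblock Transcendental division algebras and simple Noetherian rings.
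\newblock {\em Israel J. Math.}, 32:236--256, 1979.

\bibitem{RZ}
A.~Rosenberg and D.~Zelinsky.
\newblock Cohomology of infinite algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 82:85--98, 1956.

\bibitem{YZ}
A.~Yekutieli and J.~J. Zhang.
\newblock Homological transcendence degree.
\newblock {\em Proc. London Math. Soc. (3)}, 93:105--137, 2006.

\end{thebibliography}

\end{document}
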